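\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{p-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\ }

\begin{document}
\title{The minimax risk of detecting non-uniform patterns\\ on high-dimensional hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Pham measure the non-uniformity of a law on $\Sp$ by the Kolmogorov distance $d$ between the distribution of an inner product and its null distribution. They show that the detection rate for $d$ is $1/n$. We sharpen this in two ways, with no assumption on the alternatives. First, we find the minimax separation, up to universal constants, for every sample size, every dimension and every error probability $\delta\le 1/4$. Second, we find the exact limit of the minimax risk at separation $\ve\binom n2^{-1/2}$ when $n,p\to\infty$ and $p/n$ tends to $0$ or to $\infty$. The limit is the value of a weighted Gaussian testing problem. It has infinitely many phase transitions, located at dimensions $p\asymp n^{2/k}$. As $\ve\to\infty$, the risk decays like $e^{-c\ve^2}$ if $p/n\to0$ and like $e^{-c\ve}$ otherwise, and we identify the constant $c$ in every regime. The risk of the Kolmogorov--Smirnov test of Jiang and Pham is at least of order $1/\ve$, for any critical value.
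\end{abstract}

\tableofcontents

\section{Introduction}

One of the oldest questions in directional statistics is whether a sample is spread evenly over the sphere. Let $X_1,\dots,X_n$ be independent with an unknown law $\mu$ on the unit sphere $\Sp\subset\mathbb R^p$, and let $\mu_0$ be the uniform law. The problem is to test
\[
H_0:\mu=\mu_0\qquad\text{against}\qquad H_1:\mu\ne\mu_0 .
\]
In high dimensions, many natural alternatives have no density. Jiang and Pham \cite{JP} therefore proposed to measure departures from $H_0$ by
\[
d(\mu):=\sup_t\big|\PP_\mu(X_1^\top X_2\le t)-\PP_{\mu_0}(X_1^\top X_2\le t)\big|,
\]
and showed that $d(\mu)=0$ only for $\mu=\mu_0$. The corresponding minimax risk is
\begin{equation}\label{risk}
R_{n,p}(r):=\inf_{\phi}\Big\{\PP_{\mu_0}(\phi=1)+\sup_{d(\mu)\ge r}\PP_\mu(\phi=0)\Big\}.
\end{equation}
Here $\phi$ ranges over all $\{0,1\}$-valued tests, $\mu$ ranges over all Borel probability measures, and an empty supremum is zero.

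The main result of \cite{JP} (Theorems 2 and 3 there) is that the critical order of $r$ is $1/n$. Let $T_n$ be the empirical version of $d$, computed from all $\binom n2$ inner products. The test based on $T_n$ is consistent when $nd(\mu)\to\infty$, while $\liminf R_{n,p}(\ve/n)\ge1/4$ for small $\ve$. This leaves open the value of the risk, the way it depends on $p$, and whether $T_n$ attains it. These are the questions we study.

\subsection{Related literature}

\begin{enumerate}
\item \textit{High-dimensional tests on the sphere.} The Rayleigh and Bingham tests are analyzed in \cite{CPV1,CPV2}, general Sobolev tests in \cite{EGV}, and the packing test in \cite{CFJ,Pham}. The non-null results in these papers concern parametric or rotationally symmetric alternatives. For the risk \eqref{risk}, we know of no result beyond the rate in \cite{JP}.

\item \textit{Sharp constants and small error probabilities.} For discrete uniformity testing, the optimal dependence on the error probability was found in \cite{HM,DGPP}, and sharp constants in \cite{GP,Kipnis}. It is known there that the collision statistic, a discrete relative of $T_n$, is sub-optimal at high confidence. For Gaussian models, see \cite{IS,Kim}.

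\item \textit{Ideas used in the proofs.} Adding auxiliary tests of vanishing size is the power enhancement principle of \cite{FLY}. The use of four-cycles and paths to certify that a kernel looks random comes from quasi-random graphs and network testing \cite{CGW,GL}. Our least favorable laws have about $n^2$ atoms, which is the scale in the finite de Finetti theorem \cite{DF}. We also use the Chen--Stein identity \cite{Chen}, Le Cam's limit argument for tests \cite[Ch.~15]{vdV}, and an anti-concentration argument from \cite{JP}.
\end{enumerate}

\subsection{Our contribution}

\begin{itemize}
\item \textbf{\textit{Minimax separation.}} Theorem \ref{thm:sep} gives the order of the smallest $r$ with $R_{n,p}(r)\le\delta$, for all $n,p\ge2$ and $\delta\le1/4$. It is not monotone in $p$.
\item \textbf{\textit{Exact risk.}} Theorem \ref{thm:exact} gives the limit of the risk at the scale $1/n$ whenever $p/n\to0$ or $p/n\to\infty$. This includes the critical windows $p\asymp n^{2/k}$, $k\ne2$.
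\item \textbf{\textit{Error exponents.}} Theorem \ref{thm:exp} gives the sharp exponential decay of the risk in all regimes, including $p\asymp n$.
\item \textbf{\textit{The statistic $T_n$.}} Theorem \ref{thm:ks} shows that the worst-case error of $T_n$ is at least inversely proportional to the separation.
\end{itemize}
The results are stated in Sections \ref{sec:sep} and \ref{sec:exact}, and Section \ref{sec:concl} describes what remains open. The proofs are in Section \ref{sec:proofs}, with three technical lemmas in the appendix.

\section{The minimax separation at every confidence level}\label{sec:sep}

\subsection{Notation and preliminaries}

Put $N=\binom n2$, $U(x,y)=\sqrt p\,x^\top y$ and $U_{ij}=U(X_i,X_j)$. Let $\gamma_p$ be the null law of $U_{12}$, and let $\gamma$ be the standard normal law, with CDF $\Phi$. Under $H_0$ the $U_{ij}$ are pairwise independent. The even moments of $\gamma_p$ are at most those of $\gamma$, and $\gamma_p\to\gamma$ in total variation.

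We identify a function $f$ on $\mathbb R$ with the kernel $f(x,y):=f(U(x,y))$ and with the associated integral operator. Composition of operators is written $\circ$. With $\bar f=f-\int f\,d\gamma_p$, define
\[
g_{\mu,f}(x)=\int\bar f(x,y)\,d\mu(y),\qquad \Delta_\mu(f)=\int g_{\mu,f}\,d\mu,\qquad S_n(f)=N^{-1/2}\sum_{i<j}\bar f(U_{ij}).
\]
The letter $I$ denotes a half-line (left or right, open or closed), and as an argument it stands for $\one_I$. Thus $d(\mu)=\sup_I\Delta_\mu(I)$ and $\sqrt N\,T_n=\sup_IS_n(I)$. The \emph{cap discrepancy} is $d_{\rm cap}(\mu)=\sup_{I,x}g_{\mu,I}(x)$.

Let $P_k$ and $H_k$ be the orthonormal polynomials of $\gamma_p$ and $\gamma$, with positive leading coefficients. Then $P_k\to H_k$ as $p\to\infty$. Let $D_k$ be the dimension of the space of spherical harmonics of degree $k$. For $k\ge1$ we have $D_k\ge p$, and $D_k\sim p^k/k!$ as $p\to\infty$. We use the following standard facts \cite{DX}. The kernel $P_k$ is positive semidefinite, and $|P_k|\le\sqrt{D_k}$. On $L^2(\mu_0)$, the kernel $f=\sum f_kP_k$ has eigenvalue $f_k/\sqrt{D_k}$ on harmonics of degree $k$. Hence $\|\bar f\|_\op\le\|\bar f\|_2/\sqrt p$. Moreover, if $\mu$ has density $1+q(v,\cdot)$ with $q=\sum_{k\ge1}q_kP_k$, then
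\begin{equation}\label{zonal}
g_{\mu,f}=\sum_{k\ge1}\frac{q_kf_k}{\sqrt{D_k}}P_k(v,\cdot),\qquad \Delta_\mu(f)=\sum_{k\ge1}\frac{q_k^2f_k}{\sqrt{D_k}} .
\end{equation}
We abbreviate the Dvoretzky--Kiefer--Wolfowitz inequality to DKW.

\subsection{A non-asymptotic rate}

Let $r^*(n,p,\delta)=\inf\{r:R_{n,p}(r)\le\delta\}$.

\begin{thm}\label{thm:sep}
Let $n,p\ge2$, $0<\delta\le1/4$ and $L=\log(1/\delta)$. Then, up to universal constants,
\[
r^*(n,p,\delta)\asymp 1\wedge\left[\frac{\sqrt L}{n}+\frac Ln\left(\frac1{\sqrt p}+\min\Big\{1,\sqrt{\frac{p+L}{n}}\Big\}\right)\right].
\]
\end{thm}

For fixed $\delta$ we recover the rate $1/n$. For $L\le n$, the rate is $L/n$ when $p$ is bounded and also when $p\ge n$. It drops to $\sqrt L/n$ in the range $L\le p\le n/L$.

\section{The exact asymptotic risk}\label{sec:exact}

\subsection{The limiting problem}

In Theorems \ref{thm:exact} and \ref{thm:exp} we assume that $p=p_n\to\infty$ and that the limits
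\[
\lambda_k:=\lim_{n\to\infty}\frac{D_k}{N}=\lim_{n\to\infty}\frac{2p^k}{k!\,n^2}\in[0,\infty],\qquad k\ge1,
\]
exist. This can always be arranged by passing to a subsequence. At most one $\lambda_k$ lies in $(0,\infty)$.

Let $R^{\rm cap}_{n,p}$ be the risk \eqref{risk} with $d_{\rm cap}$ in place of $d$. The detection threshold for caps is
\[
\kappa_*:=\sup\Big\{t\ge0:\ \limsup_n R^{\rm cap}_{n,p}(t)>0\Big\}\in[0,1].
\]

The limit is a Gaussian shift. For $h=\sum_{k\ge1}h_kH_k\in L^2(\gamma)$, let $W_1,W_2,\dots$ be independent under $\PP_h$, with $W_k\sim \mathcal N(h_k,1)$. Put $W(f)=\sum_{k\ge1}\ip f{H_k}W_k$. For $\kappa\in[0,1]$ and $\ve>0$, put $\kappa_I=\min\{\kappa,\gamma(I^c)\}$ and define
\begin{align*}
\theta(h)&=\inf\big\{\theta\ge0:\ h_k\ge-\theta\sqrt{\lambda_k}\ \text{ for all $k$ with }\lambda_k<\infty\big\},\\
c_\ve(h)&=\inf\big\{c\ge0:\ \sup\nolimits_I\big[\ip h{\one_I}+\sqrt2\,c\,\kappa_I\big]\ge\ve\big\},
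\end{align*}
with $\inf\emptyset=\infty$. Let $w_\ve(h)=e^{-\theta(h)-c_\ve(h)}$ and
\[
\cR_\kappa(\ve):=\inf_{\psi}\Big\{\E_0\psi+\sup_h\,w_\ve(h)\,\E_h(1-\psi)\Big\},
\]
where $\psi$ ranges over measurable $[0,1]$-valued functions of $(W_k)$.

\begin{thm}\label{thm:exact}
For every $\ve>0$,
\[
\lim_{n\to\infty}R_{n,p}\Big(\frac{\ve}{\sqrt N}\Big)=
\begin{cases}\cR_0(\ve)&\text{if }p/n\to0,\\ \cR_1(\ve)&\text{if }p/n\to\infty.\end{cases}
\]
With no condition on $p/n$, all limit points of $R_{n,p}(\ve/\sqrt N)$ lie in $[\cR_0(\ve),\cR_{\kappa_*}(\ve)]$.
\end{thm}

The weight $w_\ve$ reflects two ways in which an alternative can escape detection.

The first uses \emph{repeated points}. Since $P_k$ is positive semidefinite, $S_n(P_k)$ has a non-negative mean under every $\mu$. However, this mean may come from rare coincidences $X_i=X_j$, each of which contributes $\sqrt{D_k/N}$. Suppose that $\theta$ coincidences are expected. With probability $e^{-\theta}$ none occurs, and the visible shift can then be as low as $-\theta\sqrt{\lambda_k}$.

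The second uses a \emph{hub}, by which we mean a set of mass $c/n$ whose inner products with the rest of $\mu$ are far from null. A hub can add $\sqrt2\,c\,\kappa_I$ to $\sqrt N\Delta_\mu(I)$, and the sample misses it with probability $e^{-c}$. When $p/n\to0$, such a direction can be found from the other observations, and hubs play no role.

\subsection{Error exponents and phase transitions}

Let $K\in\{0,1,\dots,\infty\}$ be the number of $k$ with $\lambda_k=0$, that is, with $p=o(n^{2/k})$. Define
\[
s_K^2=\sup_I\Big\{\gamma(I)\gamma(I^c)-\sum_{1\le k\le K}\big(\min\{\ip{\one_I}{H_k},0\}\big)^2\Big\}.
\]
The coefficients are explicit: $\ip{\one_{(t,\infty)}}{H_k}=-\ip{\one_{(-\infty,t)}}{H_k}=\Phi'(t)H_{k-1}(t)/\sqrt k$.

\begin{thm}\label{thm:exp}
We have $\kappa_*=0$ if and only if $p/n\to0$, and $\kappa_*=1$ if $p/n\to\infty$. As $\ve\to\infty$,
\[
-\log\limsup_{n\to\infty}R_{n,p}\Big(\frac\ve{\sqrt N}\Big)\sim
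\begin{cases}\ve^2/(8s_K^2)&\text{if }p/n\to0,\\ \ve/(\sqrt2\,\kappa_*)&\text{otherwise.}\end{cases}
\]
Moreover $s_2=1/2>s_3$, $s_K\downarrow s_\infty>0$, and $s_K>s_\infty$ for every finite $K$.
\end{thm}

In particular, the limiting risk changes at infinitely many of the thresholds $p\asymp n^{2/k}$. Table \ref{tab} lists the main regimes.

\begin{table}[h]
\centering
\caption{Limit and error exponent of the minimax risk.}\label{tab}
\begin{tabular}{|l|c|c|c|}\hline
Dimension&Sign constraints on $h$&Limit&Exponent\\\hline
$p\gg n^2$&none&$\cR_1$&$\ve/\sqrt2$\\
$n\ll p\ll n^2$&$h_1\ge0$&$\cR_1$&$\ve/\sqrt2$\\
$n^{2/3}\ll p\ll n$&$h_1,h_2\ge0$&$\cR_0$&$\ve^2/2$\\
$n^{2/(K+1)}\ll p\ll n^{2/K}$, $K\ge3$&$h_1,\dots,h_K\ge0$&$\cR_0$&$\ve^2/(8s_K^2)$\\
$p=n^{o(1)}$&all $h_k\ge0$&$\cR_0$&$\ve^2/(8s_\infty^2)$\\\hline
\end{tabular}
\end{table}

\subsection{Comparison with the Kolmogorov--Smirnov test}

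\begin{thm}\label{thm:ks}
There is a universal $c>0$ with the following property. If $\min\{n,p\}\to\infty$ and $\ve\ge1$, then for any critical values $x_n$,
\[
\liminf_{n\to\infty}\Big\{\PP_{\mu_0}(\sqrt N\,T_n>x_n)+\sup_{d(\mu)\ge\ve/\sqrt N}\PP_\mu(\sqrt N\,T_n\le x_n)\Big\}\ge\frac c\ve .
\]
\end{thm}

So $T_n$ needs a separation of order at least $1/(n\delta)$ to reach a small asymptotic risk $\delta$. The optimal tests need at most order $\log(1/\delta)/n$.

\section{Conclusions and remarks}\label{sec:concl}

The rate $1/n$ is the same in every dimension, but the minimax risk is not, and the empirical distance $T_n$ does not attain it. We end with two limitations.
\begin{enumerate}
\item When $p/n$ has a finite positive limit, we do not obtain the exact limit of the risk. We obtain two-sided bounds, and the sharp exponent in terms of $\kappa_*$, which we have not computed in that regime. By Theorem \ref{thm:exp}, an exact formula there would also give the sharp detection threshold for the cap discrepancy.
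\item The value $\cR_\kappa$ is variational, and we have no closed form for it. Our tests are designed for the proofs, and some of them maximize over all caps. We do not address computation.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sep}}

Since $r^*\le1$ and $r^*$ is monotone in $\delta$, we may assume $L\le n$. In this proof $C$ denotes universal constants, and \emph{typically} means with probability at least $1-\delta/100$. Put
\[
\ell=\sqrt{L/n},\qquad a=\min\{1,\sqrt{(p+L)/n}\},\qquad b=a+p^{-1/2},\qquad \sigma=n^{-1/2}+b\ell .
\]
Then $\ell\le a\le b$ and $b\ge n^{-1/4}$. The claim is that $r^*\asymp\sigma\ell$.

\step{Step 1: The test.}
Take two disjoint subsamples $(X_i)$ and $(Y_j)$ of size $m=\lfloor n/2\rfloor$, with empirical measures $\mu_X$ and $\mu_Y$. Write $f_I=\bar\one_I$ and $\hat g_I=g_{\mu_Y,I}$. Let $\|f\|_{\alpha,\beta}$ be the norm of $f$ as an operator from $L^2(\beta)$ to $L^2(\alpha)$. Define
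\[
M_1=\sup_I\|\hat g_I\|_\infty,\quad M_2=\sup_I\|f_I\|_{\mu_X,\mu_Y},\quad M_3=\sup_I\|\hat g_I\|_{L^2(\mu_X)},\quad M_4=\sup_I|\mu_X\hat g_I| .
\]
We accept $H_0$ when $M_1\le Ca$, $M_2\le Cb$, $M_3\le C\sigma$ and $M_4\le C\sigma\ell$. Three inequalities will be used, each valid for every $\mu$.
\begin{enumerate}
\item[(A)] Typically $\sup_I\|\hat g_I-g_{\mu,I}\|_\infty\le Ca$. This is the Vapnik--Chervonenkis inequality for half-spaces \cite{BLM}.
\item[(B)] For a class of functions bounded by $B$ and with variances at most $s^2$, the supremum $Z$ of $|\mu_Xf-\mu f|$ is typically at most $2\E Z+C(s\ell+B\ell^2)$. This is Talagrand's inequality \cite{BLM}.
\item[(C)] For i.i.d.\ vectors in a separable Hilbert space with $\|V_i\|\le B$ and $\|\E V_1\otimes V_1\|\le1$, Lemma 1 of \cite{Oliveira} gives
\[
\PP\Big(\Big\|\frac1m\sum_iV_i\otimes V_i-\E V_1\otimes V_1\Big\|\ge\frac12\Big)\le4m^2e^{-m/(80B^2)}.
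\]
\end{enumerate}
Apply (C) to $V_i=f_I(X_i,\cdot)/\max\{\|f_I\|_{\mu,\beta},Cb\}$ in $L^2(\beta)$, and note that $nb^2\gtrsim L+\log n$. It follows that, typically, each of $\|f_I\|_{\mu,\beta}$ and $\|f_I\|_{\mu_X,\beta}$ is at most twice the other plus $Cb$. This holds simultaneously for any $n$ given half-lines, and likewise for $\mu_Y$ in the second argument.

\step{Step 2: Size.}
Under $H_0$, (A) bounds $M_1$. Take the grid of left half-lines with $\gamma_p$-masses $i/n$. Since $\|f_I\|_{\mu_0,\mu_0}\le p^{-1/2}$, (C) gives $\|f_I\|_{\mu_X,\mu_0}+\|f_I\|_{\mu_X,\mu_Y}\le Cb$ on the grid. If $I_1\subset I\subset I_2$ with $I_1,I_2$ consecutive in the grid, then $0\le\one_{I\setminus I_1}\le\one_{I_2\setminus I_1}$. Hence $\|f_I-f_{I_1}\|\le\|f_{I_2}-f_{I_1}\|+2/n$ in either norm. So the bound extends to all $I$, and this controls $M_2$.

For $\alpha\in\{\mu_X,\mu_0\}$, apply (B) to $\mu_Y$ and the functions $\int u(x)f_I(x,\cdot)\,d\alpha(x)$ with $\|u\|_{L^2(\alpha)}\le1$. They are centered and bounded by $1$, with variances at most $Cb^2$. The supremum equals $\sup_I\|\hat g_I\|_{L^2(\alpha)}$, and its mean is at most $C/\sqrt n$ by DKW. So it is typically at most $C\sigma$. This controls $M_3$.

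By Lemma \ref{lem:null}, $\E M_4\le C/n$. By DKW, changing one $Y_j$ changes $\E(M_4\mid Y)$ by at most $Cn^{-3/2}$. The bounded differences inequality then gives $\E(M_4\mid Y)\le C\sqrt L/n$ typically. Now apply (B) to the class $\{\hat g_I\}$, conditionally on $Y$. Typically $M_4\le C(\sqrt L/n+\sigma\ell+a\ell^2)\le C\sigma\ell$. The size is thus at most $\delta/2$.

\step{Step 3: Power.}
Fix $I$ with $\Delta_\mu(I)\ge d(\mu)/2$. Write $g=g_{\mu,I}$ and $\hat g=\hat g_I$. Let $F$ be the operator $f_I$ on $L^2(\mu)$, and let $\|\cdot\|$ be the norm of that space. By (A) and (C), typically
\[
\|g\|_\infty\le M_1+Ca,\qquad\|F\|_\op\le4M_2+Cb .
\]
Note that $\mu\hat g=\mu_Yg$, $\ip{\hat g}g=\mu_Y(Fg)$ and $\|Fg\|_\infty\le\|g\|$. By Bernstein's inequality, each of the following holds typically:
\begin{align*}
\|\hat g\|&\le2M_3+CM_1\ell,&
\big|\ip{\hat g}g-\|g\|^2\big|&\le C\|g\|(\|F\|_\op\,\ell+\ell^2),\\
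|\mu_X\hat g-\mu\hat g|&\le C(\|\hat g\|\ell+M_1\ell^2),&
|\mu\hat g-\Delta_\mu(I)|&\le C(\|g\|\ell+\|g\|_\infty\ell^2).
\end{align*}
Suppose that all of these hold and the test accepts. The first row gives $\|\hat g\|\le C\sigma$ and then $\|g\|\le C\sigma$. The second row gives $\Delta_\mu(I)\le C\sigma\ell$. Hence $r^*\le C\sigma\ell$.

\step{Step 4: Lower bounds.}
Any test of $H_0$ against a mixture with chi-square divergence $\chi^2$ has total error at least $1/(2+2\chi^2)$. Below, $v$ is uniformly distributed on the sphere.

Suppose first that $p\le n$. Take the density $1+tq(v,\cdot)$ with $q=\operatorname{sign}$ and $nt^2=\frac14\max\{L,\sqrt{Lp}\}$. Here $q_1=\int|u|\,d\gamma_p\ge\sqrt{2/\pi}$ and $\sum q_k^2=1$. So \eqref{zonal}, with $I=(0,\infty)$, gives
\[
d(\mu)\ge\frac{t^2}{2\sqrt p}\Big[(2/\pi)^{3/2}-(1-2/\pi)^{3/2}\Big]\ge\frac{t^2}{8\sqrt p}.
\]
With $\rho=v^\top v'$ for an independent copy $v'$,
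\[
1+\chi^2=\E\big(1+\tfrac2\pi t^2\arcsin\rho\big)^n\le\E\cosh(nt^2\rho)\le\exp\min\{nt^2,n^2t^4/(2p)\}\le e^{L/4}.
\]
The risk therefore exceeds $\delta$, and $r^*\gtrsim\sqrt L/n+L/(n\sqrt p)$.

Now let $p$ be arbitrary. Let $u_0$ be the null median of $|U_{12}|$. Let $q=1$ on $[-u_0,u_0]$ and $q=-1$ elsewhere. Put $\eta=L/(8n)$, $nt^2=\min\{n,\frac1{16}\max(L,p)\}$ and
\[
\mu_\pm=(1-\eta)\big(1\pm tq(v,\cdot)\big)\mu_0+\eta\,\delta_v .
\]
For $I=(-\infty,u_0]$ we have $\Delta_{\mu_+}(I)-\Delta_{\mu_-}(I)=\eta(1-\eta)t$. So $d(\mu_\pm)\ge\eta t/3$ for one choice of sign. The sample misses the atom with probability $(1-\eta)^n\ge e^{-L/7}$. Conditionally on this event, Lemma \ref{lem:chi} gives $1+\chi^2\le e^{L/4}$. The risk is at least $\frac12e^{-L/7-L/4}>\delta$, so $r^*\gtrsim aL/n$. When $p>n$, this term dominates the other two. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:exact}: the upper bound}

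We show that $\limsup R_{n,p}(\ve/\sqrt N)\le\cR_\kappa(\ve)$ for $\kappa=\kappa_*$. This suffices, because $\cR_\kappa$ is non-decreasing in $\kappa$, and (A) gives $\kappa_*=0$ when $p/n\to0$.

We shall use the fact that, for each $t$, the sequence $(H_j(t))_j$ takes both signs infinitely often. Otherwise, for one choice of sign, $x_j=\pm\sqrt{j!}\,H_j(t)$ is eventually non-negative. The recurrence $x_{j+1}+jx_{j-1}=tx_j$ then gives $(j+1)x_j\le|t|x_{j+1}\le t^2x_j$ for large $j$. So $x_j=0$ eventually, and running the recurrence backwards gives $x_0=0$, which is false.

Let $\Pi_J$ be the projection onto $\mathrm{span}(H_1,\dots,H_J)$, and put $W^J=(W_1,\dots,W_J)$.

\begin{lemma}\label{lem:finite}
For each $\eta>0$ there is $\delta\in(0,\ve/8)$ such that, for every $J$, some bounded finite union of boxes $\mathcal A\subset\mathbb R^J$ satisfies
\[
\PP_0(W^J\notin\mathcal A)+\sup_{h=\Pi_Jh}w_{\ve-\delta}(h)\,\PP_h(W^J\in\mathcal A)\le\cR_\kappa(\ve)+\eta .
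\]
\end{lemma}

\begin{proof}
It is enough to prove this with a fixed multiple of $\eta$. Take $\psi$ within $\eta$ of the infimum defining $\cR_\kappa(\ve)$. Set it equal to $1$ whenever $|W(\one_I)|\ge\ve/8$ for some $I$ with $\gamma(I)\gamma(I^c)<\tau$. For small $\tau$, this event has null probability at most $\eta$, by continuity of the Brownian bridge.

Let $w_{\ve-\delta}(h)>0$ and $c=c_{\ve-\delta}(h)$. Choose $I$ with $\ip h{\one_I}+\sqrt2c\kappa_I\ge\ve-2\delta$. There are three cases.
\begin{itemize}
\item If $\ip h{\one_I}<\ve/4$, then $\sqrt2c\kappa_I\ge\ve/2$. So $c_\ve(h)\le(1+4\delta/\ve)c$, and $w_{\ve-\delta}(h)\le w_\ve(h)+4\delta/\ve$.
\item If $\ip h{\one_I}\ge\ve/4$ and $\gamma(I)\gamma(I^c)<\tau$, then $\E_h(1-\psi)\le\eta$.
\item If $\gamma(I)\gamma(I^c)\ge\tau$, put $u=\sum_{k\ge1}\max\{\ip{\one_I}{H_k},0\}H_k$. By the sign property and compactness, $\|u\|$ is bounded below in terms of $\tau$. Then $h'=h+2\delta u/\|u\|^2$ satisfies $w_\ve(h')\ge w_{\ve-\delta}(h)$ and $|\E_h\psi-\E_{h'}\psi|\le C_\tau\delta$.
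\end{itemize}
So for small $\delta$, the risk of $\psi$ with the weight $w_{\ve-\delta}$ is at most $\cR_\kappa(\ve)+3\eta$.

Replace $\psi$ by $\E_0(\psi\mid W^J)$. This preserves $\E_h\psi$ when $h=\Pi_Jh$. Next set $\psi=1$ outside a large cube, which adds at most $\eta$ to the size. Divide the cube into small cubes, and in each of them accept on a box whose volume is the integral of $1-\psi$ over that cube. The shifted Gaussian densities are uniformly Lipschitz. So if the cubes are small enough, every acceptance probability changes by at most $\eta$.
\end{proof}

\step{Step 1: The test.}
Fix $\eta<1/2$, take $\delta$ from Lemma \ref{lem:finite}, and put $\delta'=\eta\delta/2$. Let $r_I^\infty=\one_I-\gamma(I)-\Pi_J\one_I$. By the theorems of Dini and It\^o--Nisio, we can fix $J$ so large that
\begin{equation}\label{J}
\sup_I\|r_I^\infty\|^2\le\eta\delta'^2,\qquad\PP_0\Big(\sup_I|W(r_I^\infty)|\ge\delta'\Big)\le\eta .
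\end{equation}
Let $\mathcal A$ be the corresponding set from Lemma \ref{lem:finite}.

Let $\tilde P_k$ be the function $P_k(u)\one_{\{|u|\le\log n\}}$, centered under $\gamma_p$. Since $\gamma_p$ is sub-Gaussian, $\|\tilde P_k-P_k\|_2$ and the centering constant decay faster than any power of $n$. Put
\[
r_I=\one_I-\sum_{k=1}^J\ip{\one_I}{H_k}\tilde P_k,\qquad \mathbf S=(S_n(\tilde P_k))_{k\le J},\qquad\tau_n=\min\{n,p\}^{-1/4}.
\]
Let $C_k$ and $V_k$ be the averages, over distinct indices, of
\[
\tilde P_k(U_{ij})\tilde P_k(U_{jl})\tilde P_k(U_{lm})\tilde P_k(U_{mi})\qquad\text{and}\qquad\tilde P_k(U_{ij})\tilde P_k(U_{il}),
\]
respectively. By the definition of $\kappa_*$ and a diagonal argument, there are $t_n\to\kappa_*$ and tests $\phi_n^{\rm cap}$ whose risk against $\{d_{\rm cap}\ge t_n\}$ tends to zero. We accept $H_0$ when all of the following hold:
\begin{enumerate}
\item[(i)] $\max_{i<j}|U_{ij}|\le\log n$;
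\item[(ii)] $\max_i\sup_I\frac1{n-1}\sum_{j\ne i}\bar\one_I(U_{ij})\le n^{-1/4}$;
\item[(iii)] $C_k\le\tau_n$ and $nV_k\le\tau_n^{1/4}$ for all $k\le J$;
\item[(iv)] $\phi_n^{\rm cap}=0$;
\item[(v)] $\sup_I|S_n(r_I)|\le\delta'$;
\item[(vi)] $\mathbf S\in\mathcal A$.
\end{enumerate}
Under $H_0$, conditions (i), (ii) and (iv) hold with probability tending to one; for (ii), use DKW. Condition (iii) is treated in Step 3. By Lemma \ref{lem:null} and \eqref{J}, the limiting size is then at most $\PP_0(W^J\notin\mathcal A)+\eta$.

Let $\mu=\mu_n$ satisfy $\sqrt N\,d(\mu)\ge\ve$, and suppose that the acceptance probability tends to $\beta>0$ along a subsequence. We will show that
\begin{equation}\label{goal}
\beta\le2\eta\qquad\text{or}\qquad\beta\le w_{\ve-\delta}(h)\,\PP_h(W^J\in\mathcal A)\ \text{ for some }h=\Pi_Jh .
\end{equation}
This bounds the limiting risk by $\cR_\kappa(\ve)+4\eta$, and $\eta$ is arbitrary. We pass to further subsequences freely.

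\step{Step 2: Removing hubs.}
Let $B_0=\{x:\sup_Ig_{\mu,I}(x)>2n^{-1/4}\}$. By DKW and a union bound, the probability that (ii) holds and the sample meets $B_0$ tends to zero. So $n\mu(B_0)\to c<\infty$. With $\nu=\mu(\,\cdot\mid B_0^c)$,
\begin{equation}\label{beta}
\beta=e^{-c}\lim\PP_\nu(\text{accept}).
\end{equation}
From now on, the sample has law $\nu$. For any fixed $C$ and all large $n$, integration by parts gives
\begin{equation}\label{rows}
\sup_{x\notin B_0}|g_{\nu,f}(x)|\le n^{-1/5}\quad\text{whenever $f$ has total variation at most }(\log n)^C .
\end{equation}
This applies to $\tilde P_k$, to $\bar r_I$, and to their products.

By (iv), $d_{\rm cap}(\mu)<t_n$ for large $n$. Also $g_{\nu,I}\le\gamma_p(I^c)$. Hence $g_{\nu,I}(x)\le\kappa_I+o(1)$ uniformly in $x$ and $I$. Expand $\Delta_\mu(I)$ according to whether each of the two points lies in $B_0$. We obtain half-lines $I_n$ with
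\begin{equation}\label{drift}
\sqrt N\,\Delta_\nu(I_n)+\sqrt2\,c\,\kappa_{I_n}\ge\ve-o(1).
\end{equation}

\step{Step 3: Asymptotic normality.}
Fix $k\le J$. Let $F$ be the operator $\tilde P_k$ on $L^2(\nu)$, and put $g=F1$ and $v=\int g^2d\nu$. Then $\E C_k=\tr F^4$ and $\Var C_k\le(\log n)^C/n=o(\tau_n^2)$. Since $\beta>0$, condition (iii) forces $\|F\|_\op^4\le\tr F^4\le2\tau_n$ for large $n$.

Next, $\E V_k=v$. The conditional expectations of the kernel of $V_k$ given one point are $g^2$ and $Fg$. Given two points, they are $F\circ F$ and $\tilde P_k(x,y)g(x)$. Hoeffding's variance formula and \eqref{rows} give
\[
\Var V_k\lesssim\frac{v(\|g\|_{L^\infty(\nu)}^2+\|F\|_\op^2)}n+\frac{\tr F^4+(\log n)^Cn^{-2/5}}{n^2}+\frac{(\log n)^C}{n^3}\lesssim\frac{v\sqrt{\tau_n}}n+\frac{\tau_n}{n^2}.
\]
If $nv\ge2\tau_n^{1/4}$, then $\Var V_k=o(v^2)$, and (iii) fails with probability tending to one. Hence $nv\to0$. Under $H_0$ we have $v=0$ and $\tr F^4=O(1/p)=o(\tau_n)$. The same variance bounds then show that (iii) holds with null probability tending to one.

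Since $nv\to0$, the linear Hoeffding component of $\mathbf S$ is negligible. By \eqref{rows}, $\E\,\tilde P_k(U_{12})\tilde P_l(U_{12})\to\one_{\{k=l\}}$. Lemma \ref{lem:clt} and the Cram\'er--Wold device show that $\mathbf S-\E\mathbf S$ is asymptotically standard normal. As $\mathcal A$ is bounded, so is $\E\mathbf S$. We may therefore assume $\sqrt N\Delta_\nu(\tilde P_k)\to h_k$ for $k\le J$. Put $h=\sum_{k\le J}h_kH_k$.

\step{Step 4: The residual.}
As in the proof of Theorem 2 of \cite{JP}, we use anti-concentration of the linear term. Write $S_n(r_{I_n})=a_n+\Lambda_n+\Lambda_n'$, where $a_n=\sqrt N\Delta_\nu(r_{I_n})$ and $\Lambda_n,\Lambda_n'$ are the linear and degenerate components. By \eqref{J} and \eqref{rows}, $\PP(|\Lambda_n'|>\delta')\le\eta+o(1)$. Also, $\Lambda_n$ is a sum of centered i.i.d.\ terms, each of size $O(n^{-1/5})$.

Suppose that $|a_n|\ge\delta$ along a subsequence. If $\Var\Lambda_n\to0$, then $\PP(|a_n+\Lambda_n|\le2\delta')\to0$. If $\Var\Lambda_n$ is bounded below, the Berry--Esseen theorem gives
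\[
\limsup\PP(|a_n+\Lambda_n|\le2\delta')\le\sup_{s>0}\frac{4\delta'}s\,\Phi'\Big(\frac{\delta-2\delta'}s\Big)\le\frac{\delta'}{\delta-2\delta'}\le\eta .
\]
In either case (v) gives $\beta\le2\eta$, and \eqref{goal} holds. So we may assume $|a_n|<\delta$. Then \eqref{drift} yields $\sup_I[\ip h{\one_I}+\sqrt2c\kappa_I]\ge\ve-\delta$. That is, $c\ge c_{\ve-\delta}(h)$.

\step{Step 5: The cost of a negative shift.}
Call $(x,y)$ an \emph{edge} if $|U(x,y)|>\log n$. By (i), the sample has no edge with probability at least $\beta-o(1)$.

Fix $A$ with $2e^{-A/2}<\beta$. Let $B_1$ be the set of $x$ whose neighbors have $\nu$-mass more than $A/n$. If $\nu(B_1)\ge A/n$, look for a point of $B_1$ in one half of the sample and for a neighbor of it in the other half. This finds an edge with probability at least $1-2e^{-A/2}-o(1)$, a contradiction. So $\nu(B_1)<A/n$ for large $n$.

For $x\notin B_1$, let $\ell(x)$ be the mass of its neighbors outside $B_1$. Let $Y_1$ count the sample edges with both ends outside $B_1$. Since $\ell\le A/n$, we have $\Var Y_1\le(1+2A)\E Y_1$. By Chebyshev's inequality $\E Y_1=O(1)$, so $\int_{B_1^c}\ell\,d\nu=O(n^{-2})$. Hence the set
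\[
G=\{x\notin B_0\cup B_1:\ \ell(x)\le n^{-11/10}\}
\]
satisfies $\nu(G^c)=O(n^{-9/10})$. Let $Y$ count the sample edges inside $G$. We may assume $\theta_n:=\E Y\to\theta<\infty$.

By \eqref{rows}, restricting the integral $\Delta_\nu(\tilde P_k)$ to $G\times G$ changes it by $O(n^{-11/10})$. Since $P_k$ is positive semidefinite and bounded by $\sqrt{D_k}$,
\[
0\le\iint_{G\times G}P_k\,d\nu\,d\nu\le\Delta_\nu(\tilde P_k)+\frac{\theta_n\sqrt{D_k}}N+o(1/n).
\]
Multiplying by $\sqrt N$ shows that $\theta\ge\theta(h)$.

Finally we show that $Y$ is asymptotically Poisson and independent of $\mathbf S$. Condition on any values of $X_1,X_2$ in $G$. They have a neighbor in $G$ among the other points with probability at most $2n^{-1/10}$. By \eqref{rows}, the terms of $\mathbf S$ involving $X_1$ or $X_2$ sum to $o_\PP(1)$, uniformly in these values. Without conditioning, deleting $X_1$ and $X_2$ also changes $(Y,\mathbf S)$ by $o_\PP(1)$. Write $Y$ as a sum over pairs. For bounded Lipschitz $f$ and $j\ge0$, we get
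\[
(j+1)\,\E\big[\one_{\{Y=j+1\}}f(\mathbf S)\big]=\theta\,\E\big[\one_{\{Y=j\}}f(\mathbf S)\big]+o(1).
\]
Since $Y$ is tight, it follows that $\E[\one_{\{Y=0\}}f(\mathbf S)]\to e^{-\theta}\E_hf(W^J)$. By \eqref{beta}, (i) and (vi),
\[
\beta\le e^{-c-\theta}\,\PP_h(W^J\in\mathcal A)\le w_{\ve-\delta}(h)\,\PP_h(W^J\in\mathcal A).
\]
This proves \eqref{goal}. \hfill$\square$

\subsection{Least favorable distributions}

The next proposition realizes every admissible shift, including negative ones, by a mixture of i.i.d.\ laws.

\begin{prop}\label{prop:prior}
Let $h=\Pi_Jh$ and $\theta(h)<\theta<\infty$. There are random probability measures $\mu=\mu_n$ on $\Sp$ with the following properties.
\begin{enumerate}
\item[(a)] If $f_n$ are deterministic, uniformly bounded and converge almost everywhere to $f$, then $\sqrt N\Delta_\mu(f_n)\to\ip hf$ in probability.
\item[(b)] $\E\mu^{\otimes n}\ge L_n\mu_0^{\otimes n}$ for a function $L_n\ge0$ which satisfies, under $H_0$,
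\[
\log L_n\ge S_n(h)-\tfrac12\|h\|^2-\theta-o_\PP(1).
\]
\end{enumerate}
\end{prop}

\noindent\textbf{Proof.} Integrals and norms on the sphere refer to $\mu_0$, unless stated otherwise.

\step{Step 1: Construction.}
Let $M=\lfloor N/(4\theta)\rfloor$. For $k\le J$, we choose $a_k$ and $b_k$ so that
\begin{equation}\label{quad}
\frac{a_k}2+\frac{b_k}4=h_k,\qquad b_k=\frac{Ma_k^2}{\sqrt{ND_k}} .
\end{equation}
The minimum of this quadratic in $a_k$ is $-\sqrt{ND_k}/(4M)\le-\theta\sqrt{D_k/N}$, which is at most $h_k$ for large $n$. So a solution exists, and the root of smaller modulus has $|a_k|\le4|h_k|$. Arguing along subsequences, we may assume that the bounded sequences $a_k,b_k$ converge. Put
\[
a=\sum_ka_kP_k,\qquad b=\sum_kb_kP_k,\qquad\xi=N^{-1/2}\sum_ka_k\tilde P_k,\qquad\Gamma=M\,\xi\circ\xi .
\]
Then $\xi1=0$, $\|\xi\|_\infty\le(\log n)^C/n$, and $\Gamma=b/\sqrt N+O(n^{-10})$ uniformly. For every fixed $q<\infty$,
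\begin{equation}\label{norms}
\|\xi\|_q+\|\Gamma\|_q=O(1/n),\qquad\|\Gamma\|_\infty\le M\|\xi\|_2^2=O(1),\qquad M\|\xi\|_\op^2=\|\Gamma\|_\op=o(1/n).
\end{equation}
Let $z_1,\dots,z_M$ be independent and uniform on $\Sp$, and define
\[
F=\prod_{l=1}^M\big(1+\xi(z_l,\cdot)\big),\qquad Z=\int F,\qquad\mu=\frac1{2M}\sum_{l=1}^M\delta_{z_l}+\frac F{2Z}\,\mu_0 .
\]
We repeatedly expand products of $m$ such factors, taken at independent uniform points. The parts of different orders $r$ are orthogonal, and the part of order $r$ has covariance kernel $\binom mr(\Gamma/M)^r$. In particular, $Z\to1$ in probability.

\step{Step 2: Proof of (a).}
Let $g=\bar f_n$. Pairs of atoms contribute $O_\PP(1/M)$ to $\Delta_\mu(f_n)$.

The cross term is $\Xi/(2Z)$, where $\Xi=M^{-1}\sum_l\int g(z_l,\cdot)F$. Its mean is $\E\Xi=\alpha:=\ip g\xi=O(1/n)$. Let $g'=g(1+\xi)$ be the pointwise product, and put $Q=g'\circ\xi$. Then
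\[
\E\Xi^2=\frac{M-1}M\iint(\alpha+Q)^2\Big(1+\frac\Gamma M\Big)^{M-2}+\frac1M\iint(g'\circ g')\Big(1+\frac\Gamma M\Big)^{M-1}.
\]
Here $\|Q\|_2\le\|g'\|_2\|\xi\|_\op=o(1/n)$ and $\|g'\circ g'\|_2\to0$. The powers of $1+\Gamma/M$ are bounded and tend to $1$ in measure. So $\Xi=\alpha+o_\PP(1/n)$.

The last term is $\ip F{gF}/(4Z^2)$. Write $F=1+F_1+F_2$ with $F_1=\sum_l\xi(z_l,\cdot)$. In $\ip{F_1}{gF_1}=\sum_{l,l'}(\xi\circ g\circ\xi)(z_l,z_{l'})$, the diagonal terms sum to $\ip g\Gamma$. The remaining sum is centered, with variance at most $2\|\Gamma\|_\op^2\|g\|_2^2=o(n^{-2})$. Let $|g|$ be the operator absolute value of $g$. The covariance kernels of $F_1$ and $F_2$ are $\Gamma$ and $O(\Gamma^2)$, so
\[
\E\ip{F_1}{|g|F_1}=O(n^{-1}),\qquad\E\ip{F_2}{|g|F_2}=O(n^{-2}).
\]
By Cauchy--Schwarz, the terms involving $F_2$ are $O_\PP(n^{-3/2})$. Altogether $\sqrt N\Delta_\mu(f_n)=\ip g{a/2+b/4}+o_\PP(1)$, and (a) follows from \eqref{quad}.

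\step{Step 3: The likelihood given the labels.}
Let $A$ be the set of observations drawn from the atoms and $B$ its complement. These labels are independent fair coins. Put $m=|B|$ and $M'=M-|A|$. We condition on the labels, and may assume $m=n/2+o(n)$. The atoms drawn are then distinct with probability $\prod_{i<|A|}(1-i/M)\to e^{-\theta}$.

Put $w_A=\prod_{i\in A}(1+\xi(x_i,\cdot))$, and define $w_B$ in the same way. Let $w=\min\{w_B,2\}$, $w_0=\int w$ and $\pi=w/w_0$. Given that the atoms drawn are distinct, the density of the sample at $(x_1,\dots,x_n)$ is at least
\begin{equation}\label{LA}
L_A=\prod_{i\in A,\,j\in B}\big(1+\xi(x_i,x_j)\big)\cdot w_0^{M'}\cdot\E^*Z^{-m}.
\end{equation}
Under $\E^*$, the $M'$ unobserved atoms $z_l$ are i.i.d.\ with density $\pi$, and $Z=\int w_A\prod_{l\le M'}(1+\xi(z_l,\cdot))$.

We evaluate \eqref{LA} at independent uniform points $x_i$. By pairwise independence, the logarithm of the first factor is $\sum_{A\times B}\xi(x_i,x_j)-\|a\|_2^2/4+o_\PP(1)$. Hoeffding's inequality gives $\|w-w_B\|_2=O_\PP(n^{-10})$. Expanding $w_B$ and using \eqref{norms}, we find
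\begin{equation}\label{w}
w_0=1+\frac1M\sum_{\{j,j'\}\subset B}\Gamma(x_j,x_{j'})+O_\PP(n^{-3}),\qquad
\Big\|\pi-1-\sum_{j\in B}\xi(x_j,\cdot)\Big\|_2=O_\PP(n^{-1}).
\end{equation}
So the logarithm of the second factor is $\sum_{\{j,j'\}\subset B}\Gamma(x_j,x_{j'})+o_\PP(1)$. Also $\|\pi-1\|_2=O_\PP(n^{-1/2})$, and $\pi\le3$ with probability tending to one.

For the third factor, put
\[
u=\xi\pi,\qquad s=M'u,\qquad\chi=w_Ae^s,\qquad\zeta(z,y)=\frac{\xi(z,y)-u(y)}{1+u(y)} .
\]
Then $\|u\|_\infty=O_\PP(n^{-3/2})$ and $\E^*\zeta(z_l,y)=0$. Since $1+u\le e^u$,
\begin{equation}\label{Z}
Z\le\int\chi\prod_{l\le M'}\big(1+\zeta(z_l,\cdot)\big)=\int\chi+Z_1+Z_2+Z_3 ,
\end{equation}
where $Z_1,Z_2,Z_3$ collect the terms of order one, two, and at least three.

\step{Step 4: The constant term in \eqref{Z}.}
By \eqref{w}, $s=s_0+\rho$, where $s_0=\sum_{j\in B}\Gamma(x_j,\cdot)$ and $\rho=M\xi\rho_0$ with $\|\rho_0\|_2=O_\PP(1/n)$. By \eqref{norms}, $\|\rho\|_\infty=O_\PP(1)$ and $\|\rho\|_2=o_\PP(n^{-1/2})$.

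The summands of $s_0$ are independent, centered and bounded. By \eqref{norms}, for fixed $q\ge2$ we have $\E\|s_0\|_q^q=O(n^{-q/2})$ and $\E\int e^{q|s_0|}=O(1)$. Moreover,
\[
\|s_0\|_2^2=m\|\Gamma\|_2^2+O_\PP(n\|\Gamma\circ\Gamma\|_2)=m\|\Gamma\|_2^2+o_\PP(1/n).
\]
Consider separately the sets $|s_0|\le1$ and $|s_0|>1$. This gives the pointwise bounds
\[
|e^s-1|\le O_\PP(1)\big(|s_0|e^{|s_0|}+|\rho|\big),\qquad
\big|e^s-1-s-\tfrac12s^2\big|\le O_\PP(1)\big(|s_0|^3e^{|s_0|}+\rho^2\big).
\]
Since $\int s=0$, we get $\|e^s-1\|_2=O_\PP(n^{-1/2})$ and $\int e^s=1+\frac m2\|\Gamma\|_2^2+o_\PP(1/n)$.

The field $w_A-1$ is centered and independent of $s$. Its covariance kernel $(1+\Gamma/M)^{|A|}-1$ is $O(1/n)$ on the diagonal, has $L^2$ norm $O(n^{-2})$, and has integral $O(n^{-4})$. Writing $e^s=1+(e^s-1)$, we get $\int(w_A-1)e^s=O_\PP(n^{-3/2})$. Therefore
\begin{equation}\label{chi}
\|\chi-1\|_2=O_\PP(n^{-1/2}),\qquad m\Big(\int\chi-1\Big)=\tfrac14\|b\|_2^2+o_\PP(1).
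\end{equation}

\step{Step 5: The fluctuations in \eqref{Z}.}
For a function $\varphi$ on the sphere, put $\Gamma_\varphi(z,z')=M\int\xi(z,\cdot)\,\varphi\,\xi(z',\cdot)$. Thus $\Gamma_1=\Gamma$, and
\begin{equation}\label{sandwich}
\|\Gamma_\varphi\|_2^2=\iint\varphi(y)\varphi(y')\Gamma(y,y')^2\le\|\varphi\|_2^2\|\Gamma\|_2^2,\qquad
\|\Gamma_\varphi\|_\infty\le M\|\xi\|_4^2\|\varphi\|_2 .
\end{equation}

First, since $\xi1=0$ and $\pi\le3$,
\[
\E^*Z_1^2\le3\|\Gamma\|_\op\,\|\chi/(1+u)-1\|_2^2=o_\PP(n^{-2}).
\]

Second, let $\Gamma^*(y,y')=M\,\E^*\zeta(z_1,y)\zeta(z_1,y')$. Explicitly,
\[
\Gamma^*(y,y')=\frac{\Gamma_\pi(y,y')-Mu(y)u(y')}{(1+u(y))(1+u(y'))}.
\]
By \eqref{sandwich} and $\|u\|_2=O_\PP(n^{-5/2})$, we have $\|\Gamma^*-\Gamma\|_2=O_\PP(n^{-3/2})$ and $\|\Gamma^*-\Gamma\|_\infty=O_\PP(n^{-1/2})$. Hence
\[
\E^*Z_3^2\le\sum_{r\ge3}\frac1{r!}\iint\chi(y)\chi(y')|\Gamma^*(y,y')|^r\le O_\PP(1)\,\|\chi\|_2^2\,\|\Gamma^*\|_6^3=O_\PP(n^{-5/2}).
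\]

Third, $MZ_2$ is the sum over $l<l'$ of the degenerate part, under $\pi$, of $\Gamma_\varphi(z_l,z_{l'})$, where $\varphi=\chi/(1+u)^2$. By \eqref{chi} and \eqref{sandwich}, replacing $\Gamma_\varphi$ by $\Gamma$ changes $Z_2$ by $O_\PP(n^{-3/2})$. Under $\pi$, the kernel $\sqrt N\,\Gamma$ has second moment $\|b\|_2^2+o_\PP(1)$, a bounded fourth moment, and operator norm $o(1)$. By Lemma \ref{lem:clt}, conditionally on the $x_i$, $mZ_2$ is asymptotically $\mathcal N(0,\|b\|_2^2/4)$.

Now $Z^{-m}\ge e^{-m(Z-1)}$. So \eqref{Z}, \eqref{chi} and Fatou's lemma give $\E^*Z^{-m}\ge e^{-\|b\|_2^2/8}-o_\PP(1)$.

\step{Step 6: Averaging over the labels.}
We have shown that $\log L_A\ge V-v/2-o_\PP(1)$, where
\[
V=N^{-1/2}\Big[\sum_{i\in A,\,j\in B}a(x_i,x_j)+\sum_{\{j,j'\}\subset B}b(x_j,x_{j'})\Big],\qquad v=\tfrac12\|a\|_2^2+\tfrac14\|b\|_2^2 .
\]
With the labels random, $V$ has variance $v$. By \eqref{quad}, $\E(V\mid x)=S_n(h)+o_\PP(1)$.

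Put $V'=V-\E(V\mid x)$. Let $V''$ be the same statistic for an independent set of labels and the same $x$. Apply Lemma \ref{lem:clt} to the points together with their two labels. It shows that $V'$ and $V''$ are asymptotically independent, each $\mathcal N(0,v')$ with $v'=v-\|h\|^2$. Since $|\E(e^{itV'}\mid x)|^2=\E(e^{it(V'-V'')}\mid x)$, it follows that $\E(e^{itV'}\mid x)-e^{-t^2v'/2}\to0$ in $L^2$. So $V'$ has the same normal limit conditionally on $x$.

Let $L_n$ be the average over the labels of $L_A\prod_{i<|A|}(1-i/M)$. Fatou's lemma, applied conditionally on $x$, gives (b). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:exact}: the lower bound}

Take $\kappa=1$ if $p/n\to\infty$, and $\kappa=0$ otherwise. Let $\phi_n$ be any tests. Pass to a subsequence along which the risk tends to its lower limit and the maximal type II error converges, say to $\beta$. By Lemma \ref{lem:null}, we may also assume that $(\phi_n,S_n(H_1),S_n(H_2),\dots)$ converges in law under $H_0$ to some $(\phi,W_1,W_2,\dots)$. Put $\psi=\E(\phi\mid W)$. The size tends to $\E_0\psi$. It remains to prove that $\beta\ge w_\ve(h)\E_h(1-\psi)$ for every $h$.

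The map $h\mapsto\E_h\psi$ is continuous. Approximate $h$ by $(1+\eta)\Pi_Jh$, and enlarge $\theta(h)$ and $c_\ve(h)$ slightly. It is then enough to prove
\begin{equation}\label{lb}
\beta\ge e^{-\theta-c}\,\E_h(1-\psi)
\end{equation}
when $h=\Pi_Jh$, $\theta>\theta(h)$ and $\ip h{\one_I}+\sqrt2c\kappa_I>\ve$ for some $I$. If $\kappa=0$ we may take $c=0$.

\step{Case 1: $c=0$.}
Use the measure $\mu$ of Proposition \ref{prop:prior}. By (a), $\sqrt N\,d(\mu)\ge\ve$ with probability tending to one. By (b) and Fatou's lemma,
\[
\beta\ge\liminf\E_{\mu_0}[(1-\phi_n)L_n]\ge e^{-\theta}\,\E_0\big[(1-\psi)e^{W(h)-\|h\|^2/2}\big].
\]
This is \eqref{lb}.

\step{Case 2: $c>0$ and $p/n\to\infty$.}
Choose a law $Q$ on $\mathbb R$ with mean zero, bounded density and compact support, such that
\[
\ip h{\one_I}+\sqrt2\,c\,\big(Q(I)-\gamma(I)\big)>\ve .
\]
This is possible because $Q(I)$ can be arbitrarily close to $1$.

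Let $\mu'$ be given by Proposition \ref{prop:prior} on $\mathbb S^{p-2}$, and mark quantities in that dimension with a prime. Let $\mathbf O$ be an independent Haar orthogonal matrix, and put $v=\mathbf Oe_1$. Given $\mathbf O$ and $\mu'$, let $\tilde\mu$ be the law of
\begin{equation}\label{lift}
X=\mathbf O\big(u/\sqrt p,\ \sqrt{1-u^2/p}\;X'\big),\qquad(u,X')\sim Q\otimes\mu' .
\end{equation}
Put $\mu=(1-c/n)\tilde\mu+(c/n)\delta_v$. For points of the form \eqref{lift},
\begin{equation}\label{lift2}
U_{ij}=u_iu_j/\sqrt p+\big(1+O(1/p)\big)U_{ij}' .
\end{equation}

Suppose first that the $X_i'$ in \eqref{lift} are uniform. Given $\mathbf O$, the $X_i$ then have density $1+q(v,\cdot)$, with $q_1=0$ and $\|q\|_2=O(1)$. This has three consequences.
\begin{itemize}
\item By Lemma \ref{lem:chi}, the law of $(X_1,\dots,X_n)$ is within $o(1)$ of $\mu_0^{\otimes n}$ in total variation.
\item By \eqref{zonal}, $\PP(U_{12}\in I)=\gamma_p(I)+O(1/p)$.
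\item By \eqref{lift2}, $h(U_{ij})-h(U_{ij}')=\dot h(U_{ij}')u_iu_j/\sqrt p$ up to an error $O(1/p)$ in $L^1$, where $\dot h$ is the derivative of $h$. These main terms are centered and uncorrelated, with variance $O(1/p)$. The two centering constants of $h$ are $O(1/p)$. Hence $S_n(h)-S_n'(h)=o_\PP(1)$.
\end{itemize}

Return to $\mu$. The functions $f_n(t)=\PP(U_{12}\in I\mid U_{12}'=t)$ converge almost everywhere to $\one_I$. So part (a) and the second point give $\sqrt N\Delta_{\tilde\mu}(I)\to\ip h{\one_I}$. Also $g_{\tilde\mu,I}(v)=Q(I)-\gamma_p(I)$. By the choice of $Q$, $\sqrt N\Delta_\mu(I)>\ve$ with probability tending to one.

The sample misses $v$ with probability tending to $e^{-c}$. By (b),
\[
\beta\ge e^{-c}\liminf\E\big[(1-\phi_n(X_1,\dots,X_n))\,L_n'(X_1',\dots,X_n')\big],
\]
where the $X_i'$ are uniform and the $X_i$ are given by \eqref{lift}. The first and third points and Fatou's lemma give \eqref{lb}. \hfill$\square$

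\subsection{Proof of Theorem \ref{thm:exp}}

\step{Step 1: The threshold $\kappa_*$.}
We have seen that $\kappa_*=0$ if $p/n\to0$. Suppose instead that $p/n$ is bounded below along a subsequence. Take the density $1+tq(v,\cdot)$, with the even function $q$ from Step 4 of the proof of Theorem \ref{thm:sep} and a small fixed $t$. It has $d_{\rm cap}\ge t/4$, and $\chi^2$ is bounded by Lemma \ref{lem:chi}. So $\kappa_*>0$. If $p/n\to\infty$, apply Lemma \ref{lem:chi} with $1+q=dQ/d\gamma_p$, where $Q$ is as in Case 2 above and $Q(I)-\gamma(I)$ is close to $1$. This gives $\kappa_*=1$.

\step{Step 2: The case $p/n\to0$.}
Let $u_I$ be the projection of $\one_I-\gamma(I)$ onto the cone $\{h:h_k\ge0\text{ for }k\le K\}$. Then $s_K=\sup_I\|u_I\|$.

The shift $h=\ve u_I/\|u_I\|^2$ has $c_\ve(h)=0$ and $\theta(h)=O(\ve)$. The Neyman--Pearson lemma gives $\cR_0(\ve)\ge2e^{-O(\ve)}\Phi(-\ve/(2\|u_I\|))$ for each $I$.

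Conversely, reject when $\sup_IW(u_I)>\ve/2$. Projection onto the cone is a contraction, so this supremum has a finite null mean by the Sudakov--Fernique inequality. By Gaussian concentration, the size is at most $\exp\{-(\ve/2-C)^2/(2s_K^2)\}$. If $w_\ve(h)>0$, then $h$ lies in the cone, and $\sup_I\ip h{u_I}\ge\sup_I\ip h{\one_I}\ge\ve$. So the type II error is at most $\Phi(-\ve/(2s_K))$. Together with Theorem \ref{thm:exact}, these bounds give the exponent.

The quantity $\gamma(I)\gamma(I^c)$ equals its maximum $1/4$ only when $I$ has endpoint $0$. The first three coefficients of $\one_{(0,\infty)}$ are positive, zero and negative, and those of $\one_{(-\infty,0)}$ have the opposite signs. Hence $s_2=1/2>s_3$. The series $\sum_k\ip{\one_I}{H_k}^2$ converges uniformly in $I$, so $s_K\downarrow s_\infty$. The value $s_\infty$ is positive and is attained at some $I$. By the sign property, this $I$ has infinitely many negative coefficients. So $s_K>s_\infty$ for finite $K$.

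\step{Step 3: The case $\kappa_*>0$.}
In the limiting problem, reject when $\sup_IW(\one_I)>\ve^{2/3}$. The size is at most $2e^{-2\ve^{4/3}}$. The same bound holds for the type II error if $\sup_I\ip h{\one_I}\ge2\ve^{2/3}$. For all other $h$, $c_\ve(h)\ge(\ve-2\ve^{2/3})/(\sqrt2\kappa_*)$. Theorem \ref{thm:exact} now gives the required upper bound on the risk.

For the lower bound, fix $0<t<\kappa_*$. Choose $\rho>0$ such that $R_{n,p}^{\rm cap}(t)\ge4\rho$ along a subsequence. By Theorem \ref{thm:sep}, some test $\phi'$ has risk at most $\rho$ at separation $C_\rho/\sqrt N$.

Let $\phi$ be any test of size at most $\rho$. Then $\max\{\phi,\phi'\}$ has size at most $2\rho$. So it accepts some $\nu$ with $d_{\rm cap}(\nu)\ge t$ with probability more than $\rho$. By the choice of $\phi'$, $\sqrt N\,d(\nu)<C_\rho$. Pick $x$ and $I$ with $g_{\nu,I}(x)\ge t-1/n$, and put
\[
\mu=(1-c/n)\nu+(c/n)\delta_x,\qquad c=\frac{\ve+C_\rho+1}{\sqrt2\,t}.
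\]
For large $n$ we have $\sqrt N\Delta_\mu(I)\ge\ve$, and $\phi$ accepts $\mu$ with probability at least $\rho(1-c/n)^n$. Hence $\limsup R_{n,p}(\ve/\sqrt N)\ge\rho e^{-c}$. Let $\ve\to\infty$, and then $t\uparrow\kappa_*$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:ks}}

We use two hubs whose effects can cancel. Let $J=\lfloor n^{1/10}\rfloor$. By the Hobby--Rice theorem \cite{HR}, any $J$ integrable functions on an interval are orthogonal to some $\pm1$-valued function with at most $J$ sign changes. Apply this on $(0,\sqrt p)$ to $u,u^3,\dots,u^{2J-1}$, each multiplied by the density of $\gamma_p$. Extend the result to an odd function $q$. Then $q_k=0$ for $k\le2J$.

One of the at most $2J+2$ intervals on which $q$ is constant has mass at least $1/(2J+2)$. So after multiplying $q$ by a constant in $(0,1]$, we may assume
\[
G:=\sup_I\int_Iq\,d\gamma_p=\frac1{4J+4}.
\]
Fix $v\in\Sp$, and put $w=\ve/G$, $\eta_\pm=(w^2\pm w)/n$ and
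\[
\nu=\big(1+q(v,\cdot)\big)\mu_0,\qquad\mu=(1-\eta_+-\eta_-)\nu+\eta_+\delta_v+\eta_-\delta_{-v}.
\]
Then $g_{\nu,I}(\pm v)=\pm\int_Iq\,d\gamma_p$. Since $D_k\ge\binom{k+p-2}k$ and $p\to\infty$, \eqref{zonal} gives $\sup_I\|g_{\nu,I}\|_{L^2(\nu)}=O(n^{-5})$. Therefore $\sqrt N\,d(\mu)\to2\sqrt2\,\ve>\ve$.

Condition on the numbers $n_\pm$ of observations at $\pm v$. Both are $O_\PP(w^2)$. Let $S^\nu(I)$ be the part of $S_n(I)$ that comes from pairs of the other observations. By DKW,
\[
\sqrt N\,T_n\le\sup_I|S^\nu(I)|+2G|n_+-n_-|+O_\PP\big(w^2/\sqrt n+w^4/n\big),
\]
and the last term is $o_\PP(1)$.

Consider the Hoeffding decomposition of $S^\nu(I)$. For a uniformly bounded VC class of kernels and any sampling law, the supremum of the normalized degenerate part has bounded mean \cite{NP}. The remaining part has $L^1$ norm $O(n^{-4})$ for each $I$. It is therefore negligible on a grid of $N$ quantiles of $\gamma_p$. By monotonicity, passing from this grid to all $I$ costs at most $N^{-1/2}$. So $\sup_I|S^\nu(I)|$ is below a universal constant with conditional probability at least $1/2$.

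Finally, $(n_+-n_-)/w\to\mathcal N(2,2)$ in law. Hence there is a universal $x_0$ such that
\[
\liminf\PP_\mu(\sqrt N\,T_n\le x_0)\ge\tfrac12\,\PP\big(|\mathcal N(2,2)|\le1/\ve\big)\ge c/\ve .
\]
This settles the case $x_n\ge x_0$. If $x_n<x_0$, Lemma \ref{lem:null} shows that the size is at least $\PP_0(\sup_IW(\one_I)>x_0)-o(1)$, and this probability is a positive universal constant. \hfill$\square$

\appendix
\section{Technical results}

\begin{lemma}\label{lem:chi}
Let $1+q(v,\cdot)$ be a density with $q_1=0$, and put $t=n\|q\|_2^2$. Mix its $n$-fold products over a uniform $v$. The chi-square divergence of this mixture from $\mu_0^{\otimes n}$ satisfies $1+\chi^2\le e^t$. If $2t<p$, then also $1+\chi^2\le e^{t/(p-1)}(1-2t/p)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $v,v'$ be independent and uniform, and put $\rho=v^\top v'$. Then
\[
1+\chi^2=\E\Big(1+\sum_{k\ge2}q_k^2\,P_k(v,v')/\sqrt{D_k}\Big)^n .
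\]
Laplace's formula states that $P_k(v,v')/\sqrt{D_k}=\E_Z(\rho+i\sqrt{1-\rho^2}\,Z)^k$, where $Z$ is a coordinate of a uniform point on $\mathbb S^{p-2}$. For $k\ge2$, its modulus is at most $\min\{1,\rho^2+1/(p-1)\}$. Now use $1+x\le e^x$ and $\E e^{t\rho^2}\le(1-2t/p)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:clt}
For each $n$, let $Y_1,\dots,Y_n$ be i.i.d.\ with law $\nu_n$, and let $f_n$ be a symmetric kernel with degenerate part $f_n^\circ$. Suppose that $\E f_n(Y_1,Y_2)^2\to v$, that $\E f_n(Y_1,Y_2)^4=o(n)$, and that $\|f_n\|_\op\to0$ on $L^2(\nu_n)$. Then $N^{-1/2}\sum_{i<j}f_n^\circ(Y_i,Y_j)\to\mathcal N(0,v)$ in law.
\end{lemma}

\begin{proof}
We have $\|f_n-f_n^\circ\|_2\le3\|f_n\|_\op\to0$, so we may assume $v>0$. Theorem 1 of \cite{Hall} gives asymptotic normality for degenerate kernels provided that
\[
\big(\|f_n^\circ\circ f_n^\circ\|_2^2+n^{-1}\|f_n^\circ\|_4^4\big)\big/\|f_n^\circ\|_2^4\to0 .
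\]
It applies to varying laws, since each $\nu_n$ is an image of the uniform law on $[0,1]$. The condition holds because $\|f_n^\circ\circ f_n^\circ\|_2\le\|f_n\|_\op\|f_n\|_2$ and $\|f_n^\circ\|_4\le4\|f_n\|_4$.
\end{proof}

The second assertion of the next lemma is essentially Theorem 1 of \cite{JP}.

\begin{lemma}\label{lem:null}
Assume $H_0$. For all $n,p\ge2$ and every graph $\mathcal G$ on $\{1,\dots,n\}$,
\[
\E\sup_I\Big|\frac1n\sum_{\{i,j\}\in\mathcal G}\bar\one_I(U_{ij})\Big|\le C .
\]
If $\min\{n,p\}\to\infty$, the process $(S_n(I))_I$ and the variables $S_n(H_k)$ converge jointly in law to $(W(\one_I))_I$ and $W_k$ under $\PP_0$. The process converges in the uniform norm. Replacing $H_k$ by $P_k$ or $\tilde P_k$ changes $S_n(H_k)$ by $o_\PP(1)$.
\end{lemma}

\begin{proof}
Let $S$ be the normalized sum above, for an interval of $\gamma_p$-mass $q$ in place of $I$. In the expansion of $\E S^4$, any term with a vertex of degree one vanishes. Quadruple edges contribute at most $q$ each. The other terms are pairs of double edges, triangles with one double edge, and four-cycles, and they contribute at most $q^2$ each. So $\E S^4\le C(q^2+q/n^2)$.

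Consider the dyadic quantile intervals of mass $2^{-j}\ge n^{-2}$. At level $j$, the largest $|S|$ has mean at most $C2^{-j/4}$. For a subinterval of an interval of the finest level, monotonicity bounds $|S|$ by its value on the whole interval plus $C/n$. Summing over the levels proves the first assertion, and also asymptotic equicontinuity.

Finite-dimensional convergence follows from Lemma \ref{lem:clt}, since $\|\bar f\|_\op\le\|\bar f\|_2/\sqrt p$. The last assertion follows from pairwise independence.
\end{proof}

\end{document}
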